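\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Delta Functionals and the Formal GNS Construction\\
       on K\"ahler Manifolds: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[2]{\langle #1\, ,\, #2\rangle}
\newcommand{\LS}[1]{#1(\!(\lambda)\!)}
\newcommand{\NP}[1]{#1\langle\!\langle\lambda^*\rangle\!\rangle}
\newcommand{\CNP}[1]{#1\langle\!\langle\lambda\rangle\!\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathsf K}
\newcommand{\F}{\mathfrak F}
\newcommand{\Hs}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\renewcommand{\labelenumi}{{\it \roman{enumi}.)}}

\newenvironment{proof}{\par\noindent{\sc Proof:}}
   {\hspace*{\fill}$\square$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
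\maketitle

\begin{abstract}
Bordemann and Waldmann carried the GNS construction over to formal
deformation quantization. They proved that, for the Fedosov star product
of Wick type on a K\"ahler manifold, evaluation at a point is a state whose
GNS representation is a formal Bargmann representation. We derive this
directly from the axioms of a Hermitian star product of Wick type. One
commutator identity shows that the Gram matrix of the antiholomorphic
monomials is the flat one up to terms of higher degree, and its binomial
square root is the required unitary map. No connection, K\"ahler potential
or recursion enters. The original formulas in terms of the Fedosov-Taylor
series follow by counting dimensions. The underlying GNS construction is
proved as well, without the assumption that the ground field is real closed.
\end{abstract}

\section{Introduction}

A star product \cite{BFFLS} makes the formal power series
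$C^\infty(M)[[\lambda]]$ over a symplectic manifold $M$ into an algebra of
quantum observables. Bordemann and Waldmann \cite{BW98} observed that real
formal series are ordered by the sign of their lowest coefficient, so that
such an algebra has states and GNS representations. Their main theorem about
curved phase spaces \cite[Prop.~9, Thm.~5]{BW98} says that for the Fedosov
star product of Wick type on any K\"ahler manifold each delta functional
$\delta_p$ is a state, and it identifies the GNS representation of
$\delta_p$ with a formal Bargmann representation.

Their proof goes through the Fedosov construction \cite{Fed94,BW97}. The
Fedosov-Taylor series $\tau_p$ at $p$ maps the star product algebra to the
flat Wick algebra, and positivity is pulled back along this map. The GNS
space is then found by showing that $\tau_p$ is onto, by means of Borel's
lemma and the recursion which defines $\tau$. The review
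\cite[Rem.~6.11]{Wal05} also states the result for the Fedosov product.
Neumaier \cite{Neu03} showed that a generalized Fedosov construction yields
every star product of Wick type and determined the Hermitian ones, which
makes the same method available for all of them. Chan, Leung and Li
\cite{CLL} obtained related representations of the Berezin-Toeplitz product
from peak sections and formal Gaussian integrals.

Our starting point is that none of these constructions is needed. Let
$z^1,\ldots,z^n$ be holomorphic coordinates vanishing at $p$. For a product
of Wick type $\delta_p$ annihilates every element $f*z^k$. Inside $\delta_p$
a factor $z^k$ may therefore be traded for a commutator, and each commutator
is $i\lambda$ times a Poisson bracket up to higher orders. This fixes the
leading part of the Gram matrix $\delta_p(z^I*\cc z^J)$, and over a
non-archimedean field the leading part decides everything. We obtain the
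following results:
\begin{itemize}
\item For every Hermitian star product of Wick type, $\delta_p$ is a state.
      Its Gel'fand ideal consists of the functions whose ordinary
      antiholomorphic Taylor series at $p$ vanishes, and its GNS
      representation is given by an explicit normal ordered formula on the
      formal Bargmann space (theorem \ref{MainTheo}). The only outside
      result used is Borel's lemma.
\item For the Fedosov product all the formulas of \cite[Thm.~5]{BW98} follow
      (theorem \ref{FedTheo}). The recursion for $\tau$ and the surjectivity
      of $\tau_p$ are replaced by the fact that an injective endomorphism of
      a finite-dimensional space is onto.
\item The general GNS construction \cite[Cor.~3, Thm.~10]{BW98} holds over
      every Cauchy complete ordered field (proposition \ref{GNSProp} and
      theorem \ref{CompTheo}). The theorems of Newton-Puiseux,
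      K\"ursch\'ak and Artin-Schreier, which provide a real closed field in
      \cite{BW98}, can thus be dispensed with.
\end{itemize}
The simplification lies in the first item and in the dimension count. The
third item is the textbook argument, arranged so that no square root is
taken. The formulas of the second item contain $\tau_p$, so there we must
quote the basic properties of the Fedosov product from \cite{BW97} and redo
a short flat computation of \cite{BW98}. No result of \cite{BW98} is assumed.
Its further topics (time development, Schr\"odinger representation,
convergence) are not treated here.

The work closest to our method is Karabegov's. The operator called $1+N$
below is, up to conventions, the operator $C$ of \cite[Sect.~4]{Kar13}, which
is inverted there by means of the Calabi function. That it is well defined is
deduced there from the theorem that the $r$-th operator of a star product of
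Wick type has order at most $r$ in each argument \cite{BW97,Neu03,Kar05}.
This bound amounts to the divisibility statement in lemma \ref{GramLem},
which we prove directly. Commutation with holomorphic coordinates is a basic
device of \cite{Kar96}. The total degree is Fedosov's \cite{Fed94}, and
orthonormalizing with the square root of a Gram matrix is L\"owdin's method
\cite{Low50}.

Section \ref{BasicSec} fixes the notation, and sections \ref{GNSSec} and
\ref{BargSec} describe the GNS quotient and the Bargmann space. The core of
the proof is section \ref{KaehlerSec}. Section \ref{FedSec} specializes to
the Fedosov product and section \ref{OpenSec} raises two questions.
Completions are dealt with in the appendix.

\section{Basic concepts}
\label{BasicSec}

For a real or complex vector space $V$ let $\CNP V$ be the space of formal
sums $v=\sum_{q\in\mathbb Q}\lambda^qv_q$ with only finitely many non-zero
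terms below any given exponent. It contains the Newton-Puiseux series $\NP V$
(exponents with a common denominator), the Laurent series $\LS V$ and the
power series $V[[\lambda]]$. The order $o(v)$ is the least exponent occurring
in $v$, with $o(0)=\infty$, and $v_n\to v$ means $o(v_n-v)\to\infty$. In a
Cauchy sequence the terms below any given exponent eventually stop changing.
Hence $\CNP V$, $\LS V$ and $V[[\lambda]]$ are complete.

Throughout, $\K$ is one of the fields $\LS\C$, $\NP\C$, $\CNP\C$, and $V_\K$
is the corresponding space of series. We put $\cc\lambda=\lambda$. The real
elements of $\K$ form an ordered field, a series being positive if its lowest
coefficient is. Every positive element exceeds some $\lambda^k$, so the
ordering defines the same convergence as $o$.

We shall compute with power series and pass to $\K$ at the end. A
$\C[[\lambda]]$-linear map $L:V[[\lambda]]\to W[[\lambda]]$ does not lower
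the order. It is therefore given by
\begin{equation}\label{Ext}
   L\Big(\sum_q\lambda^qv_q\Big)=\sum_q\lambda^qL(v_q),
\end{equation}
and this formula extends it to a $\K$-linear map $V_\K\to W_\K$. Bilinear and
sesquilinear maps extend in the same way. Identities between such maps are
preserved, since they need only be checked on coefficients. In particular,
bijections extend to bijections.

Let $M$ be a K\"ahler manifold of complex dimension $n\ge1$ with K\"ahler
form $\frac i2\sum\Omega_{k\cc l}\,dz^k\wedge d\cc z^l$, and let
$\Omega^{k\cc l}$ be the inverse matrix. We write
$\partial_k=\partial/\partial z^k$ and
$\cc\partial_l=\partial/\partial\cc z^l$, and $I,J$ denote multiindices.

\begin{definition}
A star product on $M$ is an associative $\C[[\lambda]]$-bilinear product
$f*g=\sum_{r\ge0}\lambda^rM_r(f,g)$ on $C^\infty(M)[[\lambda]]$ with unit
$1$, where the $M_r$ are bidifferential operators, $M_0(f,g)=fg$, and
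\begin{equation}\label{Poisson}
   M_1(f,g)-M_1(g,f)=2\sum_{k,l}\Omega^{k\cc l}
   \big(\partial_kf\,\cc\partial_lg-\partial_kg\,\cc\partial_lf\big).
\end{equation}
It is Hermitian if $\cc{f*g}=\cc g*\cc f$. It is of Wick type if in
holomorphic charts each $M_r$ is a finite sum
$M_r(f,g)=\sum m_r^{IJ}\,\partial^If\,\cc\partial^Jg$.
\end{definition}

For a product of Wick type and a local holomorphic function $h$ we have
$M_r(f,h)=M_r(f,1)h$ and $M_r(\cc h,f)=\cc hM_r(1,f)$. As $1$ is the unit,
this gives
\begin{equation}\label{Sep}
   f*h=fh,\qquad \cc h*f=\cc hf .
\end{equation}
Finally we recall {\em Borel's lemma} \cite{Whi34}: every formal power series
in $m$ real variables with complex coefficients is the Taylor series at $0$
of a smooth function on $\mathbb R^m$.

\section{The GNS pre-construction over an ordered field}
\label{GNSSec}

Let $\mathsf R$ be an ordered field, $\mathsf C=\mathsf R(i)$ and
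$|c|^2=\cc cc$. Sesquilinear forms are antilinear in the first argument. A
pre-Hilbert space is a $\mathsf C$-vector space with a positive definite
Hermitian form.

\begin{lemma}\label{FormLem}
Let $b$ be a sesquilinear form on a $\mathsf C$-vector space $V$ with
$Q(v):=b(v,v)\ge0$ for all $v$. Then $b$ is Hermitian and
$|b(v,w)|^2\le Q(v)Q(w)$. Consequently $\{Q=0\}$ is the radical of $b$, and
$V/\{Q=0\}$ is a pre-Hilbert space.
\end{lemma}
\begin{proof}
The form is Hermitian because $Q(v+w)$ and $Q(v+iw)$ are real. For $c=b(w,v)$
and $s\in\mathsf R$ we have
$0\le Q(v-scw)=Q(v)-2s|c|^2+s^2|c|^2Q(w)$. If $Q(w)>0$, take $s=1/Q(w)$. If
$Q(w)=0$, then $c=0$, since otherwise $s=(Q(v)+1)/|c|^2$ gives a negative
value.
\end{proof}

A linear functional $\omega$ on a $^*$-algebra $\A$ over $\mathsf C$ is
positive if $\omega(A^*A)\ge0$ for all $A$. It is a state if, in addition,
$\A$ has a unit and $\omega(1)=1$.

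\begin{proposition}[GNS pre-construction]\label{GNSProp}
If $\omega$ is positive, then $\mathcal J_\omega=\{A\mid\omega(A^*A)=0\}$ is
a left ideal, the Gel'fand ideal. On the classes
$\psi_A\in\Hs_\omega:=\A/\mathcal J_\omega$ the formulas
\[
   \SP{\psi_A}{\psi_B}=\omega(A^*B),\qquad \pi_\omega(A)\psi_B=\psi_{AB}
\]
define a pre-Hilbert space and a $^*$-representation. If $\omega$ is a state,
then $\Hs_\omega=\pi_\omega(\A)\psi_1$ and
$\omega(A)=\SP{\psi_1}{\pi_\omega(A)\psi_1}$, and these two properties
determine the representation up to unitary equivalence.
\end{proposition}
\begin{proof}
Apply lemma \ref{FormLem} to $b(A,B)=\omega(A^*B)$. The identity
$b(AB,C)=b(B,A^*C)$ shows both that the radical is a left ideal and that
$\pi_\omega(A^*)$ is adjoint to $\pi_\omega(A)$. The two properties of
$\psi_1$ hold by definition. If $(\pi',\psi')$ has them too, then
$\SP{\pi'(A)\psi'}{\pi'(B)\psi'}=\omega(A^*B)$. Hence
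$\psi_A\mapsto\pi'(A)\psi'$ is a well-defined unitary intertwiner.
\end{proof}

This applies in particular to $\A_\K:=C^\infty(M)_\K$ with a Hermitian star
product, on any symplectic manifold.

\section{The formal Bargmann space}
\label{BargSec}

Let $\F=\C[[\cc y^1,\ldots,\cc y^n]][[\lambda]]$ and
$\F_\K=\C[[\cc y^1,\ldots,\cc y^n]]_\K$. We write their elements as
$u=\sum_Iu_I\cc y^I$ with series $u_I$ in $\lambda$, and we set
\begin{equation}\label{Barg}
   \SP uv=\sum_I\kappa_I\,\cc{u_I}\,v_I,\qquad \kappa_I=I!\,(2\lambda)^{|I|}.
\end{equation}
The adjoint of multiplication by $\cc y^k$ is
$2\lambda\,\partial/\partial\cc y^k$. Give $\lambda^q\cc y^I$ the total degree
$2q+|I|$, and let $\deg u=\min_I(2o(u_I)+|I|)$ be the {\em lowest} degree
occurring in $u$. The non-zero terms of $\SP uu$ have positive lowest
coefficients, which cannot cancel. So (\ref{Barg}) is positive definite, and
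\begin{equation}\label{Deg}
   o\big(\SP uu\big)=\deg u,\qquad 2\,o\big(\SP uv\big)\ge\deg u+\deg v .
\end{equation}
The space $\F$ is the direct product of its homogeneous parts, and each of
these has finite dimension over $\C$. A series in $\F$ whose terms have
degrees tending to infinity can thus be summed degree by degree. By
(\ref{Deg}) its scalar products may be computed term by term.

\begin{lemma}\label{RootLem}
Let $N:\F\to\F$ be $\C[[\lambda]]$-linear and symmetric with
$\deg Nu\ge\deg u+1$. Then $R=\sum_{k\ge0}\binom{1/2}{k}N^k$ is a symmetric,
degree preserving, $\C[[\lambda]]$-linear bijection with $R^2=1+N$.
\end{lemma}
\begin{proof}
Since $\deg N^ku\ge\deg u+k$, the substitution $t\mapsto N$ is a ring
homomorphism from $\mathbb R[[t]]$ to the $\C[[\lambda]]$-linear operators on
$\F$, and its values are symmetric. Apply it to $(1+t)^{\pm1/2}$. The degree
is preserved because $R-1$ raises it.
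\end{proof}

\begin{lemma}\label{OntoLem}
Every $\C$-linear map $S:\F\to\F$ with $\SP{Su}{Su}=\SP uu$ for all $u$ is
bijective.
\end{lemma}
\begin{proof}
By (\ref{Deg}) we have $\deg Su=\deg u$. So $S$ induces an injective, hence
bijective, endomorphism of each finite-dimensional space $\F/\{\deg\ge k\}$,
and $\F$ is the inverse limit of these spaces.
\end{proof}

A Hilbert space is a pre-Hilbert space in which all Cauchy sequences converge
(see the appendix). Let $\ell^2(\K)$ be the space of families $(c_I)$ in $\K$
for which $\sum|c_I|^2$ converges, with the product $\sum\cc{c_I}c'_I$.

\begin{lemma}\label{EllLem}
For $\K=\CNP\C$ the map $u\mapsto(\sqrt{\kappa_I}\,u_I)$ is an isometry of
$\F_\K$ onto a dense subspace of the Hilbert space $\ell^2(\K)$.
\end{lemma}
\begin{proof}
A family lies in $\ell^2(\K)$ exactly if $o(c_I)\to\infty$. This says that
$\ell^2(\K)=\CNP E$, where $E$ is the space of finitely supported complex
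families. Since $o(\SP cc)=2o(c)$, this space is complete. The map is
isometric by (\ref{Barg}). Its image contains the finitely supported families
in $\K$, and these are dense.
\end{proof}

\section{Delta functionals on K\"ahler manifolds}
\label{KaehlerSec}

Let $*$ be any Hermitian star product of Wick type and $\delta_p(f)=f(p)$.
Choose a holomorphic chart with $z(p)=0$ and, after a linear change,
$\Omega_{k\cc l}(p)=\delta_{kl}$. Only germs at $p$ will matter, so we cut the
$z^k$ off away from $p$ and regard them as functions on $M$. Let
\[
   j:C^\infty(M)[[\lambda]]\to\F,\qquad
   jf=\sum_If_I\,\cc y^I,\qquad f_I=\frac1{I!}\,\cc\partial^If(p),
\]
be the antiholomorphic Taylor series. By Borel's lemma, applied to each
coefficient of $\lambda$, both $j$ and its extension $\A_\K\to\F_\K$ are
onto. Since $*$ is of Wick type and
$\partial^I\cc f=\cc{\cc\partial^If}$, we have
\begin{equation}\label{Gram}
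   \delta_p(\cc f*g)=\sum_{I,J}\cc{f_I}\,G_{IJ}\,g_J
\end{equation}
with $G_{IJ}=I!J!\sum_r\lambda^rm_r^{IJ}(p)$, the sum (\ref{Gram}) being
finite in each order of $\lambda$. Inserting $f=\cc z^I$ and $g=\cc z^J$
shows that $G_{IJ}=\delta_p(z^I*\cc z^J)$. Since $*$ is Hermitian,
$G_{JI}=\cc{G_{IJ}}$.

\begin{lemma}\label{GramLem}
$G_{IJ}$ is divisible by $\lambda^{\max(|I|,|J|)}$. If $|I|=|J|$, then
$G_{IJ}\equiv\kappa_I\delta_{IJ}$ modulo $\lambda^{|I|+1}$.
\end{lemma}
\begin{proof}
Let $[\cdot,\cdot]$ be the $*$-commutator. By (\ref{Sep}),
\[
   f*z^k*g=f*[z^k,g]+(f*g)\,z^k,
\]
and the last term vanishes at $p$. Again by (\ref{Sep}) we can write
$z^I=z^{k_1}*\cdots*z^{k_m}$ with $m=|I|$. Using the identity $m$ times we get
\[
   G_{IJ}=\delta_p\big([z^{k_1},[z^{k_2},\ldots[z^{k_m},\cc z^J]\ldots]]\big).
\]
By (\ref{Poisson}), $[z^k,\cdot\,]=2\lambda X_k+O(\lambda^2)$ with the vector
field $X_k=\sum_l\Omega^{k\cc l}\cc\partial_l$. Therefore
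\[
   G_{IJ}=(2\lambda)^m\,(X_{k_1}\cdots X_{k_m}\cc z^J)(p)+O(\lambda^{m+1}).
\]
Thus $\lambda^{|I|}$ divides $G_{IJ}$, and by Hermitian symmetry so does
$\lambda^{|J|}$. If $|J|=m$, a term survives at $p$ only when all $m$
derivatives fall on $\cc z^J$. As $X_k=\cc\partial_k$ at $p$, what remains is
$\cc\partial^I\cc z^J=I!\,\delta_{IJ}$.
\end{proof}

\begin{lemma}\label{NLem}
There is an operator $N$ satisfying the hypotheses of lemma \ref{RootLem}
such that $\delta_p(\cc f*g)=\SP{jf}{(1+N)jg}$.
\end{lemma}
\begin{proof}
Put $N_{IJ}=G_{IJ}/\kappa_I-\delta_{IJ}$. Lemma \ref{GramLem} gives
$o(N_{IJ})\ge\max(0,|J|-|I|)$, and $o(N_{IJ})\ge1$ if $|I|=|J|$. By the first
bound, $(Nu)_I=\sum_JN_{IJ}u_J$ converges and defines a
$\C[[\lambda]]$-linear operator on $\F$. In each of the cases $|I|>|J|$,
$|I|=|J|$ and $|I|<|J|$ the bounds yield
\[
   2\,o(N_{IJ})+|I|\ge|J|+1,
\]
so $N$ raises the degree by at least one. Finally
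$\SP u{(1+N)v}=\sum\cc{u_I}G_{IJ}v_J$. This form is Hermitian, so $N$ is
symmetric, and (\ref{Gram}) is the asserted identity.
\end{proof}

Let $R=\sqrt{1+N}$ be given by lemma \ref{RootLem} and put $U=R\,j$.

\begin{theorem}[Formal Bargmann representation]\label{MainTheo}
Let $*$ be a Hermitian star product of Wick type on a K\"ahler manifold $M$,
and let $p\in M$.
\begin{enumerate}
\item $\delta_p$ is a state of $\A_\K$. Its Gel'fand ideal is
      $\mathcal J_p=\{f\mid\cc\partial^If(p)=0\mbox{ for all }I\}$.
\item The map $\psi_f\mapsto Uf$ is unitary from $\A_\K/\mathcal J_p$ onto
      $\F_\K$. For $\K=\CNP\C$ the completion of $\A_\K/\mathcal J_p$ is
      isometric to $\ell^2(\K)$, and the preimages of the vectors
      $\cc y^I/\sqrt{\kappa_I}$ form a countable Hilbert base.
\item Under this map the GNS operator of $f\in C^\infty(M)$ becomes the
      extension {\rm(\ref{Ext})} of the following operator on $\F$:
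      \begin{equation}\label{Rep}
         \sum_{I,J}\frac{\partial^I\cc\partial^Jf(p)}{I!\,J!}\,(a^*)^Ja^I,
         \qquad a_k^*=R\,\cc y^kR^{-1},\quad
         a_k=R^{-1}\,2\lambda\frac{\partial}{\partial\cc y^k}\,R .
      \end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By lemmas \ref{RootLem} and \ref{NLem},
\begin{equation}\label{Key}
   \delta_p(\cc f*g)=\SP{jf}{R^2jg}=\SP{Uf}{Ug}.
\end{equation}
This identity extends to $\A_\K$, and $R$ extends to a bijection of $\F_\K$.
Hence $\delta_p$ is positive, its Gel'fand ideal is $\ker U=\ker j$, and $U$
is onto. Together with $\delta_p(1)=1$ and lemma \ref{EllLem} this proves
{\it i.)} and {\it ii.)}.

The transported representation is $\varrho(f)Ug=U(f*g)$. From (\ref{Sep}) we
get $j(\cc z^k*g)=\cc y^kjg$, that is $\varrho(\cc z^k)=a_k^*$. Taking adjoints
gives $\varrho(z^k)=a_k$. Since $\cc z^Jz^I=\cc z^J*z^I$, formula (\ref{Rep})
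holds for polynomials. For general $f$ the series converges on $\F$, because
$a_k$ and $a_k^*$ raise the degree. Its matrix element between $Ug$ and $Uh$
depends, in each order of $\lambda$, only on a finite jet of $f$ at $p$. The
same is true of $\SP{Ug}{\varrho(f)Uh}=\delta_p(\cc g*f*h)$. The two agree for
polynomials, and therefore for all $f$.
\end{proof}

Remark: For the flat Wick product on $\C^n$ one has
$G_{IJ}=\kappa_I\delta_{IJ}$ and $R=1$. Then (\ref{Rep}) is the normal ordered
representation of \cite[Sect.~6]{BW98}.

\section{Example: The Fedosov star product of Wick type}
\label{FedSec}

It remains to express the result through the Fedosov-Taylor series. In our
chart, $dz^k\mapsto y^k$ and $d\cc z^k\mapsto\cc y^k$ identify the fibre at
$p$ of the Fedosov algebra with $\mathcal W=\C[[y,\cc y]][[\lambda]]$, whose
product is
\begin{equation}\label{Wick}
   a\circ b=\sum_I\frac{(2\lambda)^{|I|}}{I!}\,
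   \partial_y^Ia\;\partial_{\cc y}^Ib .
\end{equation}
We quote the following description of the Fedosov product from
\cite[Thm.~4.3, Lemma~4.4, Thm.~4.7]{BW97}. It is a Hermitian star product of
Wick type, and its Fedosov-Taylor series at $p$ is a $\C[[\lambda]]$-linear
map $\tau_p:C^\infty(M)[[\lambda]]\to\mathcal W$ with
\begin{equation}\label{Tau}
   \tau_p(f*g)=\tau_pf\circ\tau_pg,\qquad
   \tau_p\cc f=\cc{\tau_pf},\qquad (\tau_pf)(0)=f(p).
\end{equation}
Here $(0)$ means $y=\cc y=0$. Nothing else about $\tau_p$ is used. Let
$Tf=(\tau_pf)|_{y=0}\in\F$ be the sum of the components of $\tau_pf$ of type
$(0,r)$, $r\ge0$.

\begin{theorem}[Bordemann and Waldmann]\label{FedTheo}
For the Fedosov star product of Wick type, $\delta_p$ is a state of $\A_\K$
with Gel'fand ideal $\mathcal J_p=\ker T$. The map $\psi_f\mapsto Tf$ is
unitary from $\A_\K/\mathcal J_p$ onto $\F_\K$, so that
\[
   \SP{\psi_f}{\psi_g}=\sum_I\frac{(2\lambda)^{|I|}}{I!}\;
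   \cc{(\partial_{\cc y}^I\tau_pf)(0)}\;(\partial_{\cc y}^I\tau_pg)(0).
\]
It carries the GNS operator of $f\in\A_\K$ to
\begin{equation}\label{FedRep}
   \sum_{I,J}\frac{(2\lambda)^{|I|}}{I!\,J!}\,
   (\partial_y^I\partial_{\cc y}^J\tau_pf)(0)\;\cc y^J\partial_{\cc y}^I .
\end{equation}
For $\K=\CNP\C$ it extends to a unitary map of the completions, which have a
countable Hilbert base and are isometric to $\ell^2(\K)$.
\end{theorem}
\begin{proof}
Evaluating (\ref{Wick}) at $0$ and using (\ref{Tau}) and (\ref{Key}), we find
for power series $f,g$
\[
   \SP{Tf}{Tg}=\big(\cc{\tau_pf}\circ\tau_pg\big)(0)
   =\delta_p(\cc f*g)=\SP{Uf}{Ug}.
\]
Since $U$ is onto, $S(Uf):=Tf$ is a well-defined $\C[[\lambda]]$-linear
isometry of $\F$. By lemma \ref{OntoLem} it is bijective. After extension to
$\K$ we still have $T=SU$ with $S$ unitary. All statements except
(\ref{FedRep}) now follow from parts {\it i.)} and {\it ii.)} of theorem
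\ref{MainTheo} and the uniqueness of completions (theorem \ref{CompTheo}).
Setting $y=0$ in (\ref{Wick}) gives
\[
   T(f*g)=\sum_I\frac{(2\lambda)^{|I|}}{I!}\,
   (\partial_y^I\tau_pf)\big|_{y=0}\;\partial_{\cc y}^I\,Tg,
\]
and expanding the coefficients in $\cc y$ yields (\ref{FedRep}).
\end{proof}

Remark: The decomposition into types does not depend on the chart, so $T$ is
canonical. The formulas are tensorial. In an arbitrary holomorphic chart,
holomorphic and antiholomorphic indices are contracted with
$\Omega^{k\cc l}(p)$ instead of $\delta_{kl}$, which is the form given in the
first part of \cite[Thm.~5]{BW98}.

\section{Open problems}
\label{OpenSec}

We leave two questions unanswered.
\begin{enumerate}
\item The equation $T=SRj$ is a polar decomposition of the passage from the
      ordinary Taylor series to Fedosov's. Lemma \ref{OntoLem} gives no
      formula for the unitary factor $S$. Does it have a simple expression in
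      terms of the curvature, in a suitable chart?
\item Our square root is formal. For real analytic data, when do the matrix
      elements of $R$ converge after $\lambda$ is replaced by a positive
      number?
\end{enumerate}

\appendix
\section{Hilbert spaces over ordered fields and the general GNS construction}

In a pre-Hilbert space over $\mathsf C=\mathsf R(i)$ put $Q(v)=\SP vv$. We say
that $v_n\to v$ if for every positive $\epsilon\in\mathsf R$ eventually
$Q(v_n-v)<\epsilon$, and we define Cauchy sequences likewise. If $\mathsf R$
is real closed, these are the notions defined in \cite{BW98} by the norm
$\sqrt Q$. The triangle inequality is replaced by a consequence of the
parallelogram identity:
\begin{equation}\label{Par}
   Q(v+w)\le2Q(v)+2Q(w).
\end{equation}

\begin{theorem}[General GNS construction]\label{CompTheo}
Let $\mathsf R$ be an ordered field in which all Cauchy sequences converge.
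Every pre-Hilbert space $\Hs$ over $\mathsf R(i)$ embeds isometrically in a
Hilbert space $\widehat\Hs$ in which each vector is the limit of a sequence
from $\Hs$. This completion is unique up to a unitary map fixing $\Hs$.
Hence, for every positive functional $\omega$, the representation
$\pi_\omega$ of proposition \ref{GNSProp} acts on a dense subspace of a
Hilbert space $\widehat\Hs_\omega$.
\end{theorem}
\begin{proof}
By (\ref{Par}) the Cauchy sequences in $\Hs$ form a vector space $V$, and $Q$
is bounded on each of them. For $v,w\in V$, lemma \ref{FormLem} gives
\[
   |\SP{v_n}{w_n}-\SP{v_m}{w_m}|^2
   \le2Q(v_n-v_m)Q(w_n)+2Q(v_m)Q(w_n-w_m).
\]
So $b(v,w)=\lim\SP{v_n}{w_n}$ exists, and $b(v,v)\ge0$. Let $\widehat\Hs$ be
the pre-Hilbert space which lemma \ref{FormLem} associates with $(V,b)$. The
constant sequences embed $\Hs$ isometrically. The class $[v]$ is the limit of
the $v_m$, because $Q([v]-v_m)=\lim_nQ(v_n-v_m)$.

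Let $(\xi_n)$ be a Cauchy sequence in $\widehat\Hs$. It suffices to find a
convergent subsequence. Unless the sequence is eventually constant, we may
thus assume $\xi_n\ne\xi_{n+1}$ for all $n$. Then the elements
$\epsilon_n=Q(\xi_n-\xi_{n+1})$ are positive and tend to $0$. Choose
$v_n\in\Hs$ with $Q(\xi_n-v_n)<\epsilon_n$. By (\ref{Par}), $v=(v_n)$ is a
Cauchy sequence and $\xi_n\to[v]$. Finally, $[v]\mapsto\lim v_n$ is a unitary
map from $\widehat\Hs$ onto any other completion.
\end{proof}

By section \ref{BasicSec} the theorem applies to star product algebras over
$\CNP\C$, and also over the Laurent field $\LS\C$.

\end{document}
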